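\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{An Optimal Randomized Algorithm for the Parking Permit Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meyerson's Parking Permit Problem (PPP) extends ski rental to $K$ types of permits that expire. Coester and Turoczy showed that its randomized competitive ratio is at least $S_K$, where $S_1=1$ and $S_{K+1}=S_K+S_K/(\exp(S_K)-1)$. They matched this bound up to an additive constant and conjectured that it is exact. We prove the conjecture for every $K$, with a primal-dual algorithm that needs no assumption on the costs or durations. The algorithm also handles certain time-varying prices. As an application, we obtain the exact randomized ratio of the Bahncard problem with $K$ card types and a common discount.
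\end{abstract}

\section{Introduction}

The Parking Permit Problem (PPP), introduced by Meyerson~\cite{Mey05}, is the basic model of online \emph{leasing}: what an algorithm buys is lost after a fixed time, whether or not it was used. In this paper, we determine its randomized competitive ratio.

A commuter drives on rainy days and needs a valid parking permit on each of them. There are $K$ types of permits on sale, each with its own cost and duration. The weather is revealed one day at a time. The commuter wants to spend little compared with someone who knew the weather in advance.

In the \emph{Laminar} PPP, time is cut into nested blocks, and a permit is valid only until the end of its block. The general problem reduces to this one, but at the price of a constant factor. An exact bound must therefore deal with permits that overlap arbitrarily, so that a long permit may run out during the life of a short one. We show that such overlaps do not increase the worst-case ratio at all.

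\subsection{Our Results}

Define
\begin{equation}\label{eq:S}
S_0:=0,\qquad S_1:=1,\qquad S_{k+1}:=S_k+\frac{S_k}{\exp(S_k)-1}=\frac{S_k}{1-\exp(-S_k)}\quad(k\ge1).
\end{equation}
The sequence is increasing, with $S_2=e/(e-1)\approx1.582$, $S_3\approx1.991$ and $S_4\approx2.306$. Coester and Turoczy~\cite{CT26} proved that no randomized algorithm has ratio below $S_K$, and that $S_K=\ln K+\ln\ln K+o(1)$. They gave an algorithm with ratio $\ln K+\ln\ln K+2+o(1)$ and conjectured that the truth is $S_K$. Table~\ref{tab:bounds} compares our results with earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{llcc}
\toprule
& & Randomized PPP & Randomized Bahncard\\
\midrule
Upper bounds & Previous & $\ln K+\ln\ln K+2+o(1)$ \cite{CT26} & $e/(e-1+\beta)$ for $K=1$ \cite{KKR03}\\
& New & $S_K$ & $S_{K+1}/(1-\beta+\beta S_{K+1})$\\
\midrule
Lower bounds & Previous & $S_K$ \cite{CT26} & $e/(e-1+\beta)$ for $K=1$ \cite{Fle01}\\
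& New & --- & $S_{K+1}/(1-\beta+\beta S_{K+1})$\\
\bottomrule
\end{tabular}
\caption{Bounds for $K$ types of permits or cards. A card multiplies fares by $\beta$.}
\label{tab:bounds}
\end{table}

Our main result confirms the conjecture.

\begin{theorem}\label{thm:main}
For every $K\ge1$, the randomized competitive ratio of the PPP with $K$ permit types is exactly $S_K$. The same holds for the Laminar PPP.
\end{theorem}

The new part is the upper bound. Our fractional algorithm spends exactly $S_K$ times the increase of a greedy dual solution, and divides this budget among the types by a telescoping rule. The main idea is to classify the permits already held by their \emph{remaining lifetime}, rather than by their type. A long permit that is about to expire is treated as a short one.

The analysis uses only two monotonicity properties of prices and expiry days, stated in Section~\ref{sec:prelim}. We call any system of permits with these properties a \emph{calendar}. Calendars include the PPP, the Laminar PPP, and one-day permits whose price changes daily.

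\begin{theorem}\label{thm:calendar}
There is a randomized online algorithm with $\E[\alg]\le S_K\cdot\opt$ for every calendar with $K$ types and every sequence of rainy days.
\end{theorem}

In the Bahncard problem, a traveler pays fares of varying size and may buy cards that multiply the fares by $\beta$ for a limited time. Theorem~\ref{thm:calendar} lets us extend the optimal bound for one card type to any number of them.

\begin{theorem}\label{thm:bahncard}
For $K\ge1$ and $\beta\in[0,1)$, the randomized competitive ratio of the Bahncard problem with $K$ card types, all with discount factor $\beta$, is exactly
\[
\frac{S_{K+1}}{1-\beta+\beta S_{K+1}}.
\]
\end{theorem}

\subsection{Related Work}

\subsubsection{The Parking Permit Problem}

Ski rental, in which a one-day permit competes with a permanent one, has randomized ratio $e/(e-1)$~\cite{KMMO94}. Fleischer~\cite{Fle01} introduced the Bahncard problem and proved a lower bound of $e/(e-1+\beta)$. Karlin, Kenyon and Randall~\cite{KKR03} matched it for cards that expire. With $\beta=0$, their result covers the PPP with two types when the shorter permit lasts one day. Timm and Storandt~\cite{TS20} study a version with several kinds of cards.

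For $K$ types, Meyerson~\cite{Mey05} showed that the deterministic and randomized ratios are $\Theta(K)$ and $\Theta(\log K)$. The work closest to ours is that of Coester and Turoczy~\cite{CT26}. Besides the bounds above, they proved that the deterministic ratio is exactly $K$ and that fractional solutions can be rounded online without loss. To keep this paper self-contained, we prove the versions of their rounding lemma and their randomized lower bound that we need (Lemmas~\ref{lem:rounding} and~\ref{lem:lower}).

In the Multi-PPP, a day may require several permits. De Lima, San Felice and Lee~\cite{LSL17} reduced its laminar version to the Laminar PPP. Wang, Li and Liang~\cite{WLL13} treat such demands without laminarity, for one type of reservation and an on-demand price. The PPP has also been studied with predictions, for instance in~\cite{CTT26}.

\subsubsection{Primal-Dual Algorithms}

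We work in the online primal-dual framework surveyed by Buchbinder and Naor~\cite{BN09}. It gives the ratio $e/(e-1)$ for ski rental through a multiplicative update of the amount bought~\cite{BJN07}, and it has been applied to the Bahncard problem in~\cite{BMS20}. The algorithm of~\cite{CT26} applies a multiplicative update to the total valid mass of each type separately. Our rule is a nested form of the ski rental update, in which the amount bought of one type depends on what is held of the longer ones.

\subsection{Preliminaries}\label{sec:prelim}

The input is a sequence $\sigma_1,\dots,\sigma_T\in\{0,1\}$, where $\sigma_t=1$ means that day $t$ is rainy. The algorithm sees $\sigma_t$ before making its purchases on day $t$. It is $\rho$-competitive if $\E[\alg]\le\rho\cdot\opt$ on every input, where $\alg$ is its cost and $\opt$ is the optimal offline cost. The adversary is oblivious. The ratio of a problem with $K$ types is the worst case over all costs and durations. Our lower bounds remain valid if an additive constant is allowed.

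In a \emph{calendar}, the permit of type $k$ bought on day $t$, denoted $(k,t)$, costs $C_k(t)$ and is valid on days $t,\dots,\tau_k(t)-1$. The numbers $C_k(t)$ and $\tau_k(t)$ are known by day $t$, and they satisfy the following.
\begin{itemize}
\item[(P1)] \emph{The types are ordered:} $t<\tau_1(t)\le\dots\le\tau_K(t)$ and $0<C_1(t)\le\dots\le C_K(t)$.
\item[(P2)] \emph{Waiting does no harm:} if $s\le t<\tau_k(s)$, then $\tau_k(t)\ge\tau_k(s)$ and $C_k(t)\le C_k(s)$.
\end{itemize}
The PPP with costs $C_k$ and durations $D_k$ is the case $C_k(t)=C_k$ and $\tau_k(t)=t+D_k$. In the Laminar PPP, $D_{k-1}$ divides $D_k$ and $\tau_k(t)=1+D_k\lceil t/D_k\rceil$. In both cases (P1) holds after we sort the types and discard dominated ones. Discarding types is harmless because $S_k$ is increasing.

We set $\tau_0(t):=t$. Each $\tau_k$ is nondecreasing: for $s\le t$, either (P2) applies or $\tau_k(s)\le t<\tau_k(t)$. Together with (P1), this gives
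\begin{equation}\label{eq:expired}
\tau_i(s)\le\tau_k(t)\qquad\text{whenever $i\le k$ and $s\le t$.}
\end{equation}
In words, on day $\tau_k(t)$ every permit of type at most $k$ bought by day $t$ has expired.

Let $V(t):=\{(k,s): s\le t<\tau_k(s)\}$ be the set of permits valid on day $t$. The fractional problem and its dual are as follows.
\[
\boxed{\begin{aligned}
\textbf{Primal:}\quad&\text{Minimize}&&\sum_{k,t}C_k(t)\,x_{k,t}\\
&\text{subject to}&&\sum_{(k,s)\in V(t)}x_{k,s}\ge\sigma_t\quad\text{for all }t,\qquad \mathbf x\ge0
\end{aligned}}
\]
\[
\boxed{\begin{aligned}
\textbf{Dual:}\quad&\text{Maximize}&&\sum_{t}\sigma_ty_t\\
&\text{subject to}&&\sum_{t:\,(k,s)\in V(t)}y_t\le C_k(s)\quad\text{for all }k,s,\qquad \mathbf y\ge0
\end{aligned}}
\]
We call $x_{k,t}$ the \emph{mass} of permit $(k,t)$. By weak duality, every feasible dual solution has value at most $\opt$.

\section{Warm-Up: Two Permit Types}

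We first motivate the algorithm for the PPP with $K=2$. The proofs do not depend on this section.

On each rainy day $t$, raise $y_t$ as far as the dual constraints allow. This gives a budget of $S_2y_t$. Let $u$ be the fraction that long permits leave uncovered, counting today's purchase. We reserve $uy_t$ for short permits and spend the rest on long ones:
\[
C_1x_{1,t}=uy_t,\qquad C_2x_{2,t}=(S_2-u)y_t.
\]
For $D_1=1$ this is a form of the ski rental update. Since $\int_0^1du/(S_2-u)=1$, the long mass reaches $1$ by the time the dual has grown by $C_2$.

For $D_1>1$, it matters on which day $u$ is measured. Take $(C_1,D_1)=(1,2)$ and $(C_2,D_2)=(10,100)$, with rain on days $1$, $100$ and $101$. The dual values on these days are $1$, $1$ and $0$. On day $1$ we buy long mass $\delta=(S_2-1)/9$, which is valid through day $100$. If $u$ refers to the current day, then $x_{1,100}=1-\delta-x_{2,100}$. So day $101$ is covered only to the extent $1-\delta$, and there is no budget left to fix this.

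The remedy is to measure $u$ on day $t+D_1$, when a short permit bought today expires. Then $x_{1,100}=1-x_{2,100}$, and day $101$ is covered. This change can slow the growth of the long mass, because we stop counting that mass shortly before it expires. However, consider a long permit whose dual constraint becomes tight on day $t$. The mass bought during its life is counted in full until the last $D_1$ days up to $t$. During those days, the short permits we buy are themselves valid on day $t$, and they make up for the loss.

With $K$ types, we give the types $1,\dots,k$ a joint budget of $S_ky_t$ times the fraction left uncovered on day $t+D_k$.

\section{Randomized Algorithms}

We now prove Theorem~\ref{thm:calendar}, and then the lower bound that completes Theorem~\ref{thm:main}.

\subsection{Randomized Primal-Dual Algorithm}

We first solve the fractional problem and then round its solution online. For $\tau\ge t$, let
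\[
u_t(\tau):=\max\Bigl\{0,\;1-\sum_{(k,s)\in V(\tau),\ s\le t}x_{k,s}\Bigr\}
\]
be the fraction of day $\tau$ left uncovered by the purchases up to and including day $t$. For fixed $t$, it is nondecreasing in $\tau$. By~\eqref{eq:expired}, it satisfies $u_t(\tau_K(t))=1$. Algorithm~\ref{alg:frac} chooses the purchases of day $t$ so that
\begin{equation}\label{eq:rule}
C_k(t)\,x_{k,t}=y_t\Bigl(S_k\,u_t\bigl(\tau_k(t)\bigr)-S_{k-1}\,u_t\bigl(\tau_{k-1}(t)\bigr)\Bigr),\qquad k=1,\dots,K.
\end{equation}
It does so even if day $t$ is already covered.

\begin{algorithm}[ht]
\caption{$S_K$-competitive fractional algorithm}\label{alg:frac}
\begin{algorithmic}[1]
\State Start with $\mathbf x=\mathbf 0$ and $\mathbf y=\mathbf 0$.
\For{each rainy day $t$}
\State $y_t\gets\min_{(k,s)\in V(t)}\bigl(C_k(s)-\sum_{r=s}^{t-1}y_r\bigr)$.
\For{$k=K,K-1,\dots,1$}
\State Set $x_{k,t}$ to the smallest nonnegative solution of the $k$th equation in~\eqref{eq:rule}.
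\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:frac}
For every calendar with $K$ types, Algorithm~\ref{alg:frac} produces a feasible fractional solution of cost at most $S_K\cdot\opt$.
\end{lemma}

\begin{proof}
We establish four claims.
\begin{enumerate}
\item The dual solution $\mathbf y$ is feasible. For every rainy day $t$, some $(k,s)\in V(t)$ satisfies $\sum_{r=s}^ty_r=C_k(s)$.
\item The purchases are well defined, and~\eqref{eq:rule} holds at the end of every day.
\item The cost on day $t$ is $S_Ky_t$.
\item The primal solution $\mathbf x$ is feasible.
\end{enumerate}

For Claim 1, suppose that the dual constraints hold before day $t$. The algorithm sets $y_t$ to the smallest slack among the constraints that contain $y_t$. So $y_t\ge0$, all constraints continue to hold, and one of those containing $y_t$ becomes tight.

For Claim 2, both sides of~\eqref{eq:rule} vanish on dry days. On a rainy day, \eqref{eq:expired} shows that the $k$th equation does not involve $x_{i,t}$ for $i<k$. Hence later iterations do not disturb it. Its right side is a continuous function of $x_{k,t}\ge0$. This function takes values in $[0,S_ky_t]$, because $S_k\ge S_{k-1}$ and $u_t$ is nondecreasing with values in $[0,1]$. The left side grows linearly from $0$, so a smallest nonnegative solution exists.

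For Claim 3, sum~\eqref{eq:rule} over $k$. The sum telescopes to $y_tS_Ku_t(\tau_K(t))=S_Ky_t$.

It remains to prove Claim 4. Suppose that $u_t(t)>0$ for a rainy day $t$. Choose $(k,s)\in V(t)$ as in Claim 1 and write $C:=C_k(s)$, so that
\begin{equation}\label{eq:tight}
\sum_{r=s}^ty_r=C.
\end{equation}
We follow the mass that is valid on day $t$, split at type $k$. For $s-1\le r\le t$, define
\[
m_r:=\sum_{\substack{(i,q)\in V(t)\\ i\le k,\ q\le r}}x_{i,q},
\qquad
v_r:=1-\sum_{\substack{(i,q)\in V(t)\\ i>k,\ q\le r}}x_{i,q},
\qquad v:=v_t.
\]
As $r$ grows, $m_r$ does not decrease and $v_r$ does not increase. Therefore
\begin{equation}\label{eq:gap}
v_r-m_r\ge v-m_t=u_t(t)>0.
\end{equation}
In particular $v>m_t\ge0$, and $u_r(t)=v_r-m_r$ for $s\le r\le t$.

Fix a day $r$ with $s\le r\le t$. By (P2), we have $\tau_k(r)\ge\tau_k(s)>t$ and $C_k(r)\le C$. Let $j$ be the smallest index with $\tau_j(r)>t$. Since $\tau_0(r)=r\le t$, we have $1\le j\le k$. We make three observations.
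\begin{itemize}
\item[(a)] Among the permits $(1,r),\dots,(k,r)$, those valid on day $t$ are exactly $(j,r),\dots,(k,r)$. By (P1), each costs at most $C$.
\item[(b)] We have $u_r(\tau_k(r))\ge v_r$. Indeed, a permit bought by day $r$ and valid on day $\tau_k(r)$ has type greater than $k$ by~\eqref{eq:expired}. It is also valid on day $t$, because $r\le t<\tau_k(r)$.
\item[(c)] We have $u_r(\tau_{j-1}(r))\le u_r(t)=v_r-m_r$, because $r\le\tau_{j-1}(r)\le t$.
\end{itemize}
Now sum~\eqref{eq:rule} for day $r$ over the types $j,\dots,k$. Using (a), then (b), (c) and $S_{j-1}\le S_{k-1}$, and finally $v_r\ge v$, we obtain
\begin{align}
C(m_r-m_{r-1})&\ge\sum_{i=j}^kC_i(r)\,x_{i,r}\notag\\
&=y_r\Bigl(S_k\,u_r\bigl(\tau_k(r)\bigr)-S_{j-1}\,u_r\bigl(\tau_{j-1}(r)\bigr)\Bigr)\notag\\
&\ge y_r\bigl(S_kv_r-S_{k-1}(v_r-m_r)\bigr)\notag\\
&\ge y_r\bigl((S_k-S_{k-1})v+S_{k-1}m_r\bigr).\label{eq:growth}
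\end{align}

If $k=1$, this reads $C(m_r-m_{r-1})\ge y_rv$. Summing over $r$ and using~\eqref{eq:tight} gives $m_t\ge v$, which contradicts~\eqref{eq:gap}.

If $k\ge2$, put $\phi_r:=(S_k-S_{k-1})v+S_{k-1}m_r$, which is positive. Multiplying~\eqref{eq:growth} by $S_{k-1}/C$ and rearranging gives
\[
\phi_{r-1}\le\Bigl(1-\frac{S_{k-1}y_r}{C}\Bigr)\phi_r\le\exp\Bigl(-\frac{S_{k-1}y_r}{C}\Bigr)\phi_r.
\]
We chain these inequalities for $r=s,\dots,t$. By~\eqref{eq:tight} and $m_t<v$,
\[
(S_k-S_{k-1})v\le\phi_{s-1}\le\exp(-S_{k-1})\,\phi_t<\exp(-S_{k-1})\,S_kv.
\]
But the recurrence~\eqref{eq:S} says that $S_k-S_{k-1}=\exp(-S_{k-1})S_k$. This contradiction proves Claim~4.

Since $y_t=0$ on dry days, Claims 1 and 3 and weak duality show that the total cost is $S_K\sum_t\sigma_ty_t\le S_K\cdot\opt$.
\end{proof}

The right side of~\eqref{eq:rule} is piecewise linear in $x_{k,t}$ with at most two pieces. For the PPP, Algorithm~\ref{alg:frac} therefore takes $O(K)$ arithmetic operations per day, given $S_1,\dots,S_K$. It suffices to maintain the prefix sums of $\mathbf y$, the mass expiring on each day, and, for each $k$, the mass that outlasts day $t+D_k$.

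Next we round the solution. The following lemma adapts the lossless rounding of~\cite{CT26} to calendars. It explicitly allows a day to be covered by mass greater than $1$, as may happen in Algorithm~\ref{alg:frac}.

\begin{lemma}\label{lem:rounding}
For every calendar, a deterministic online fractional algorithm can be converted into a randomized online integral algorithm whose expected cost is no larger.
\end{lemma}

\begin{proof}
Algorithm~\ref{alg:round} records a deterministic amount $a_p\le x_p$ for each permit $p$, and it \emph{selects} some permits at random. The numbers $\delta_p$ it needs exist because $\sum_{p\in V(t)}x_p\ge1$ on every rainy day.

\begin{algorithm}[ht]
\caption{Online rounding of a fractional solution $\mathbf x$}\label{alg:round}
\begin{algorithmic}[1]
\State Start with $a_p=0$ for every permit $p$.
\For{each rainy day $t$ on which $A:=\sum_{p\in V(t)}a_p$ is less than $1$}
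\State Deterministically choose $\delta_p\in[0,x_p-a_p]$ for $p\in V(t)$ with $\sum_p\delta_p=1-A$.
\If{no selected permit is valid on day $t$}
\State Select one $p\in V(t)$, with probabilities $\delta_p/(1-A)$.
\State Buy a permit of the same type as $p$ today.
\EndIf
\State $a_p\gets a_p+\delta_p$ for all $p\in V(t)$.
\EndFor
\end{algorithmic}
\end{algorithm}

We show by induction on the days that $p$ has been selected with probability exactly $a_p$. A permit is selected only after all previously selected permits have expired. So at the start of a rainy day $t$, at most one selected permit is valid, and by induction there is one with probability $A$. If $A=1$, nothing needs to be done. Otherwise, $p\in V(t)$ is newly selected with probability $(1-A)\cdot\delta_p/(1-A)=\delta_p$, which maintains the invariant. In both cases a selected permit is valid on day $t$.

When $p=(k,s)$ is selected on day $t$, the algorithm buys $(k,t)$. By (P2), this permit costs no more than $p$ and expires no earlier. Hence every rainy day is covered, and the expected cost is at most $\sum_{k,s}C_k(s)\,a_{k,s}\le\sum_{k,s}C_k(s)\,x_{k,s}$.
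\end{proof}

Lemmas~\ref{lem:frac} and~\ref{lem:rounding} prove Theorem~\ref{thm:calendar}, and with it the upper bounds in Theorem~\ref{thm:main}.

\subsection{Randomized Lower Bound}

The lower bound $S_K$ is due to Coester and Turoczy~\cite[Theorem~3]{CT26}, who analyze an adaptive adversary for the fractional problem. We give a proof by Yao's principle, using a recursive random input in the spirit of Meyerson~\cite{Mey05}. This form is the one we need for Theorem~\ref{thm:bahncard}.

\begin{lemma}\label{lem:lower}
Let $K\ge1$ and $\varepsilon>0$. There are costs and durations, with $C_1=D_1=1$ and $D_{k-1}\mid D_k$, such that for every integer $L\ge1$ there is a random input with the following properties. Its number $H$ of rainy days is at least $L$, and
\begin{enumerate}
\item every online algorithm for the PPP has $\E[\alg]\ge\E[H]$;
\item $\E[\opt]\le(1/S_K+\varepsilon)\,\E[H]$, even if $\opt$ may use only laminar permits.
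\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be a large integer, and set $C_k=n^{k-1}$ and $D_k=(2n^2)^{k-1}$. We define a random \emph{level-$k$ block} of $D_k$ days. A level-$1$ block is one rainy day. For $k\ge2$, a level-$k$ block consists of $n^2$ slots of $D_{k-1}$ days, each followed by $D_{k-1}$ dry days. The first slot is occupied. A later slot is occupied with probability $1-1/n$ if the previous one is, and is otherwise dry. The coin for a slot is tossed on its first day. Each occupied slot holds an independent level-$(k-1)$ block.

The input consists of $L$ independent level-$K$ blocks, each followed by $D_K$ dry days. Every level-$k$ block starts on a day congruent to $1$ modulo $2D_k$. So a laminar permit of type $k$ covers it, and no permit of type $k$ meets two level-$k$ blocks.

The number $N$ of occupied slots in a block satisfies
\[
\E[N]=n\bigl(1-(1-1/n)^{n^2}\bigr)\in\bigl[n(1-e^{-n}),\,n\bigr].
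\]
A level-$k$ block contains $\E[N]^{k-1}\le n^{k-1}$ rainy days in expectation, and
\begin{equation}\label{eq:H}
\E[H]\ge L\,n^{K-1}(1-e^{-n})^{K-1}.
\end{equation}

For Property 1, we may fix the algorithm's random bits. By (P2), we may also assume that it buys only on rainy days. Condition on the input up to a rainy day $t$, and consider a permit of type $k$ bought on that day. Any later rainy day that it covers lies in the level-$k$ block containing $t$. It thus lies in a later slot of the level-$j$ block containing $t$, for some $j\in\{2,\dots,k\}$. For each $j$, the expected number of later occupied slots is at most $\sum_{i\ge1}(1-1/n)^i=n-1$. Each of them has at most $n^{j-2}$ rainy days in expectation. So the conditional expected number of rainy days covered by the permit is at most
\[
1+\sum_{j=2}^k(n-1)n^{j-2}=n^{k-1}=C_k.
\]
The purchases on day $t$ depend only on the input up to $t$, and every rainy day is covered. Summing over all purchases gives $\E[H]\le\E[\alg]$.

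For Property 2, cover each level-$k$ block either with one permit of type $k$ or by covering its occupied slots recursively, whichever is cheaper. Let $\mu_kC_k$ be the expected cost. Then $\mu_1=1$ and $\mu_k\le1$. Jensen's inequality, applied conditionally on $N$, gives
\[
\mu_k\le\E\bigl[\min\{1,\mu_{k-1}N/n\}\bigr]\qquad(k\ge2).
\]
Let $X$ be exponentially distributed with mean $1$. For integers $i\ge0$ we have $\Prob[N>i]\le e^{-i/n}=\Prob[\lceil nX\rceil>i]$, so $N$ is stochastically dominated by $nX+1$. Hence
\[
\mu_k\le g(\mu_{k-1})+\frac1n,\qquad\text{where }g(\mu):=\E[\min\{1,\mu X\}]=\mu\bigl(1-e^{-1/\mu}\bigr).
\]
The function $g$ is nondecreasing and $1$-Lipschitz, and $g(1/S_{k-1})=1/S_k$ by~\eqref{eq:S}. By induction, $\mu_k\le1/S_k+(k-1)/n$. Thus
\[
\E[\opt]\le L\,n^{K-1}\Bigl(\frac1{S_K}+\frac{K-1}{n}\Bigr).
\]
Together with~\eqref{eq:H}, this proves Property 2 once $n$ is large in terms of $K$ and $\varepsilon$.
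\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the lower bound remains. Fix the costs and durations of Lemma~\ref{lem:lower}, and suppose that $\E[\alg]\le\rho\cdot\opt+b$ on all inputs. Averaging over the random input gives $\E[H]\le\rho(1/S_K+\varepsilon)\E[H]+b$. Letting $L\to\infty$ yields $\rho\ge1/(1/S_K+\varepsilon)$, and $\varepsilon$ is arbitrary. An algorithm for the Laminar PPP gives one for the PPP with the same cost, so the argument applies to it as well.
\end{proof}

\section{Extensions}

\subsection{The Bahncard Problem}

On each day $t$, a fare $p_t\ge0$ is revealed. The traveler may then buy cards, where a card of type $k$ costs $C_k$ and lasts $D_k$ days. The traveler pays $\beta p_t$ if some card is valid on day $t$, and $p_t$ otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:bahncard}]
Write $S:=S_{K+1}$, $\theta:=1/(1-\beta+\beta S)\in(0,1]$ and $F:=\sum_tp_t$. The claimed ratio is $\theta S$. The cost of any solution is $\beta F$, plus the cost of its cards, plus $(1-\beta)p_t$ for each day without a card.

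For the upper bound, sort the card types and discard dominated ones. Form a calendar from the cards and one additional type that lasts one day, and call day $t$ rainy if $p_t>0$. The one-day permit costs $\min\{(1-\beta)p_t,C_1\}$ on rainy days and $C_1$ on dry days, where $C_1$ is the cost of the cheapest card. Properties (P1) and (P2) hold, and the optimum for this calendar is at most $\opt-\beta F$.

Conversely, a calendar solution of cost $c$ yields online a Bahncard solution of cost at most $\beta F+c$. In place of a one-day permit, we either accept the full fare or buy the cheapest card, according to which term attains the minimum. So Theorem~\ref{thm:calendar} gives an algorithm with expected cost at most $\beta F+S(\opt-\beta F)$. Run it with probability $\theta$, and otherwise never buy a card. The expected cost is at most
\[
\theta\bigl(\beta F+S(\opt-\beta F)\bigr)+(1-\theta)F
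=\theta S\cdot\opt+\bigl(1-\theta(1-\beta+\beta S)\bigr)F
=\theta S\cdot\opt.
\]

For the lower bound, apply Lemma~\ref{lem:lower} with $K+1$ types. Use types $2,\dots,K+1$ as the cards, and set $p_t=\sigma_t/(1-\beta)$. Traveling without a card then corresponds to buying a permit of type $1$, and all costs are shifted by $\beta F=\beta H/(1-\beta)$. Hence every online algorithm satisfies
\[
\E[\alg]\ge\frac{\E[H]}{1-\beta},\qquad\text{while}\qquad
\E[\opt]\le\Bigl(\frac{\beta}{1-\beta}+\frac1S+\varepsilon\Bigr)\E[H].
\]
Letting $L\to\infty$ and then $\varepsilon\to0$ shows that the ratio is at least $1/(\beta+(1-\beta)/S)=\theta S$.
\end{proof}

\subsection{Multiple Demands}

In the Multi-PPP, day $t$ requires $d_t\in\mathbb Z_{\ge0}$ valid permits. The reduction of de Lima, San Felice and Lee~\cite{LSL17}, which we recall in the proof, carries our bound over to the laminar case.

\begin{corollary}
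The randomized competitive ratio of the Laminar Multi-PPP with $K$ types is exactly $S_K$.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:main}. For the upper bound, run one copy of our algorithm for each $\ell\ge1$, on the input $\sigma^\ell$ whose rainy days are those with $d_t\ge\ell$. It suffices to show that $\sum_\ell\opt(\sigma^\ell)\le\opt$.

Extend each permit of an optimal solution to its whole laminar interval, and list these permits by decreasing type. Label each permit with one plus the number of earlier permits in the list that contain it. By laminarity, the permits valid on a given day have labels $1,2,3,\dots$ without gaps. So the permits with label $\ell$ cover $\sigma^\ell$.
\end{proof}

Without laminarity, this splitting can increase the optimum. With a single type of duration $3$, the demands $(1,2,2,1)$ need two permits, whereas the two inputs $\sigma^1$ and $\sigma^2$ need three in total. We leave open whether the general Multi-PPP also has ratio $S_K$.

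\end{document}
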